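\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{gpc}{General position condition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hc}{\widehat{\mathbb C}}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\G}{\widehat\Gamma}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Surfaces of stable type and their Speiser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sullivan asked which surfaces spread over the sphere keep their conformal
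type under all homeomorphisms of the sphere. We answer this for a class of
surfaces which contains the Speiser class and allows infinitely many singular
values, with critical points gathering in arbitrarily large clusters. Such a
surface is stably hyperbolic if and only if one of its extended Speiser
graphs is transient, and stably parabolic if and only if the dual of one of
these graphs is recurrent. In particular, stable parabolic type does not
force the singularities to be separated, even for entire functions.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{surface spread over the sphere} is a pair $(X,p)$, where $X$ is an
open simply connected surface and $p\colon X\to\hc$ is continuous, open and
discrete. With the conformal structure pulled back by $p$, the surface is
either \emph{parabolic} (the plane) or \emph{hyperbolic} (the disc).
Sullivan asked for which surfaces this type depends only on the topology of
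$p$; see \cite[Section 1]{Ere}. Following Eremenko, we say that the type is
\emph{stable} if $(X,\psi\circ p)$ has the same type for every homeomorphism
$\psi$ of $\hc$.

Teichm\"uller \cite{Tei} proved stability for the Speiser class, where $p$
has finitely many singular values. His argument extends to surfaces whose
singularities are \emph{separated}, that is, at mutual distances bounded
below. (The distance between two points is the infimum of the diameters of
the projections of curves joining them.) Eremenko notes that all stably
parabolic surfaces known to him have separated singularities. He also notes
that the five islands theorem gives stably hyperbolic surfaces, and that
$\sin z/z$ has unstable type by a result of Volkovyskii \cite{Vol}. More
recently, Eremenko and Merenkov \cite{EM} showed that the type can change
when two singular values collide. To our knowledge, no necessary and
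sufficient condition for stability was known in a class where instability
occurs.

Our work starts from Cui's construction of entire functions from trees
\cite{Cui}. He fills the unbounded faces of a Speiser graph with lattices,
as in the criterion of Doyle \cite{Doy} and Merenkov \cite{Mer03}, and reads
the type from the \emph{dual} graph, which is the tree with lattices
attached. For trees of bounded valence the two graphs are quasi-isometric
(\cite[Proposition 3.1]{Cui}, following \cite{Mer08}). In general they are
not. We show that they then describe the two extreme ways in which a
homeomorphism can deform a surface. For a different comparison of a surface
with a dual graph, by circle packings, see \cite{Oh}.

To state the result we need some definitions. Let $S$ be the closure of the
set of critical and asymptotic values of $p$. A \emph{system} $\DD$ is a
finite family of at least two disjoint closed Jordan domains, called discs,
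each of which meets $S$ and whose interiors cover $S$. Its \emph{pieces} are
the components of $p^{-1}(D)$, $D\in\DD$.

\begin{definition}[Tame surface]
A system is \emph{admissible} if every piece is either a compact topological
disc or a logarithmic tract, that is, a universal covering of
$D\setminus\{a\}$ with $a\in\inn D$. The surface is \emph{tame} if $S$ is
totally disconnected and there is an admissible system. A piece with two or
more critical points is a \emph{cluster}. The other pieces are \emph{rigid}.
\end{definition}

Let $\DD$ be admissible. Draw a graph $\Theta$ outside its discs, with two
vertices and $|\DD|$ edges joining them, so that each face contains one
disc. Then $\Gamma=p^{-1}(\Theta)$ is a connected graph, and each of its
faces contains one piece. A face has $2d$ sides if its piece has degree
$d\le\infty$.

\begin{definition}[Extended Speiser graph]
The graph $\G=\G(\DD)$ is obtained from $\Gamma$ by gluing the half-plane
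lattice $\Z\times\mathbb N_0$ into each unbounded face, and the
half-cylinder lattice $(\Z/2d\Z)\times\mathbb N_0$ into each face whose
piece is rigid of finite degree $d\ge3$. The faces containing clusters are
left empty. The planar dual of $\G$ is denoted by $\G^*$.
\end{definition}

The following condition concerns only the clusters.

\begin{gpc}
For some admissible system, each critical point $c$ in a cluster is simple,
and $p(c)$ is an isolated point of $S$ which is neither an asymptotic value
nor the image of another critical point.
\end{gpc}

We call a graph parabolic or hyperbolic according as its simple random walk
is recurrent or transient. Our main result is the following.

\begin{theorem}[Criterion for stable type]\label{main}
Let $(X,p)$ be a tame surface in general position.
\begin{itemize}
\item[(a)] It has stable hyperbolic type if and only if $\G(\DD)$ is
hyperbolic for some admissible system $\DD$.
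\item[(b)] It has stable parabolic type if and only if $\G^*(\DD)$ is
parabolic for some admissible system $\DD$.
\end{itemize}
The ``if'' parts hold for all tame surfaces.
\end{theorem}

It is enough to test the systems in one nested sequence whose discs shrink
to points. A surface in the Speiser class has a system without clusters.
The two graphs then have the type of $X$, and we recover Teichm\"uller's
theorem and the Doyle--Merenkov criterion. In the presence of clusters all
three cases occur, and the criterion can be evaluated explicitly; see
Theorem \ref{comb}. In particular, separation is not necessary for
stability, and having only algebraic and logarithmic singularities is not
sufficient.

\begin{theorem}\label{entire}
There are entire functions $f$ and $g$ with bounded singular sets in $\C$
and simple critical points, whose only transcendental singularities are two
logarithmic ones over $\infty$, such that:
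\begin{itemize}
\item[(a)] the type of $f$ is stable, although for all $N$ and
$\varepsilon>0$ it has $N$ critical points at mutual distances less than
$\varepsilon$;
\item[(b)] the type of $g$ is not stable.
\end{itemize}
\end{theorem}

We do not answer Sullivan's question for all surfaces. Theorem \ref{main}
does not cover surfaces that are not tame, such as that of $\sin z/z$, and
our proof of its ``only if'' parts needs general position.

\medskip
\noindent\emph{Idea of proof.} Think of $X$ as a conductor. In $\G$ every
cluster is an insulator, and in $\G^*$ every cluster is a short circuit. A
homeomorphism of the sphere changes the rest of the surface only
quasiconformally, which gives the ``if'' parts. For the converse we show
that both extremes can be approached. Given a function on the boundary of a
cluster, we find a tree of valence at most three such that the function
extends, with comparable energy, to the covering modelled on this tree. By
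Hurwitz's theorem, homeomorphisms of the sphere can give the clusters these
shapes.

\medskip
\noindent\emph{Structure of the article.} Section 2 contains background
material, and Section 3 proves the ``if'' parts. In Section 4 we rebuild
clusters, and in Section 5 we deduce the ``only if'' parts. Section 6 applies
the criterion to surfaces arising from trees.

\section{Preliminaries}

\subsection{Energy and type}

Let $Y$ be obtained from $X$ by deleting the interiors of a locally finite,
possibly empty, family of disjoint smooth closed discs. Functions on $Y$ are
real and locally of class $W^{1,2}$, up to the boundary. We put
$\|u\|_E^2=\int_E|\nabla u|^2$ and call this the \emph{energy}. It is
conformally invariant.

Fix a smooth closed disc $K\subset\inn Y$. An \emph{angle function} on $Y$
is a multi-valued function on $Y\setminus\inn K$ whose increment along each
closed curve is the winding number of that curve about $K$. The difference
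of two angle functions is single-valued. We consider two properties.
\begin{itemize}
\item[(P)] For every compact $L\subset Y$ there are compactly supported
functions of arbitrarily small energy which equal $1$ on $L$.
\item[(H)] There is an angle function of finite energy.
\end{itemize}
Both are inherited by a smaller $Y$. In (H) the position of $K$ does not
matter, and one of the deleted discs may serve as $K$. Indeed, the
difference of the angles about two points is single-valued outside a compact
set, where it can be cut off.

\begin{lemma}\label{type}
$X$ is parabolic if and only if it has \textup{(P)}, and hyperbolic if and
only if it has \textup{(H)}.
\end{lemma}

\begin{proof}
In the plane, logarithmic cut-off functions give (P). An angle function
increases by $1$ on almost every large circle, so its energy is at least
$\int^\infty dr/(2\pi r)=\infty$. In the disc, $(\arg z)/2\pi$ gives (H),
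and (P) fails because $K$ has positive capacity.
\end{proof}

\subsection{The type of a graph}

The energy of a function on the vertices of a graph is the sum of its
squared differences along the edges. The energy of a flow is the sum of its
squares. We use two classical criteria for connected locally finite graphs;
see \cite{Lyo,Soa}. Such a graph is parabolic if and only if there are
finitely supported functions of arbitrarily small energy which equal $1$ at
a given vertex, or equivalently on any given finite set. It is hyperbolic if
and only if it carries a unit flow of finite energy from a vertex to
infinity.

\subsection{Nested systems}\label{nested}

Let $(X,p)$ be tame. As $S$ is compact and totally disconnected, there is a
sequence of systems $\DD_1,\DD_2,\dots$, with $\DD_1$ admissible, such that
each disc of $\DD_{k+1}$ lies in the interior of a disc of $\DD_k$, its
\emph{parent}, and the diameters tend to zero. We call it a \emph{nested
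sequence}, and we call the pieces of $\DD_k$ pieces of \emph{level} $k$.

Every $\DD_k$ is admissible. Indeed, for a branched covering between discs,
the components of the preimage of a smaller disc are discs, and in a tract
they are unbranched discs or a tract. Each cluster of level $k+1$ lies in a
cluster of level $k$. So general position passes to finer systems.

After composing $p$ with a homeomorphism of $\hc$ we may assume that the
sequence is \emph{normalized}. By this we mean that all discs are round
discs in $\C$, that the concentric doubles $2D$, $D\in\DD_k$, are disjoint,
and that each $2D$ lies in the interior of the parent of $D$. To achieve
this, choose shrinking round discs with these properties and the same
pattern of inclusions. Define the homeomorphism outside $\DD_1$, then
successively between each disc and its children, and extend it continuously
to $S$.

For a cluster $W$ over $D$, let $W^+$ be the component of $p^{-1}(2D)$
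containing it. The annulus $W^+\setminus\inn W$ is the \emph{collar} of $W$.
For a normalized sequence, disjoint clusters of any levels have disjoint
sets $W^+$.

\subsection{Hurwitz's theorem}

The braid group acts transitively on the factorizations of a given
$d$-cycle into $d-1$ transpositions. This goes back to Hurwitz; a short
proof is in \cite{BDSW}. Applied to monodromy, it has the following meaning.

\begin{theorem}\label{hurwitz}
Let $g_1,g_2\colon U\to B$ be branched coverings between closed discs which
agree on $\partial U$. Suppose that each has only simple critical points,
with distinct critical values in $\inn B$. Then there are homeomorphisms $h$
of $B$ and $\varphi$ of $U$, equal to the identity on the boundaries, with
$h\circ g_1=g_2\circ\varphi$.
\end{theorem}

\section{The graph conditions imply stability}

Let $\DD$ be admissible. An isotopy of $\hc$ fixing a neighbourhood of $S$
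lifts to $X$ and does not change the graphs. So we may assume that $\Theta$
and the discs are smooth. Let $Y(\DD)$ be $X$ with the interiors of the
clusters deleted. The next proposition is proved by the usual method of
discretization; compare \cite{Kan,Mer03}.

\begin{prop}\label{discrete}
$\G$ is parabolic if and only if $Y(\DD)$ has \textup{(P)}, and $\G^*$ is
hyperbolic if and only if $Y(\DD)$ has \textup{(H)}.
\end{prop}

\begin{proof}
We divide $Y=Y(\DD)$ into tiles. Cut the complement of the discs into two
polygons along arcs dual to the edges of $\Theta$. The lifts of these
polygons are the tiles belonging to the vertices of $\Gamma$.

Let $W$ be a rigid piece over $D$, and let $a\in S\cap D$ be its singular
value, or any point of $S\cap D$ if $W$ is unbranched. Choose a smooth
coordinate $w$ which maps $D$ onto the closed unit disc, $a$ to $0$, and the
two polygon sides on $\partial D$ to the upper and lower half-circles. As
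$S\cap D$ is compact in $\inn D$, these coordinates can be taken uniformly
bi-Lipschitz and independent of $a$ near $\partial D$. Cut $W$ into sectors
along the preimage of the real axis. If $\deg W\le2$, add each sector to the
adjacent tile. Otherwise remove the critical point, if there is one, and cut
further along the preimages of the circles $|w|=e^{-\pi j}$. In the
coordinate $\log w$ the parts are squares. They are the tiles belonging to
the lattice vertices.

The removed points form a discrete set. It has zero capacity and affects
neither (P) nor (H). Up to uniformly quasiconformal changes of coordinates
there are only finitely many shapes of tiles. The common sides of tiles
correspond to the edges of $\G$, and at most four tiles meet at a point.

To a function $u$ on $Y$ assign its mean values over the tiles. By the
Poincar\'e inequality on pairs of adjacent tiles, their energy on $\G$ is at
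most $C\|u\|^2$. Conversely, take a uniformly Lipschitz partition of unity
$(\eta_v)$ subordinate to small fixed neighbourhoods of the tiles. To a
function $x$ on $\G$ assign $\sum x_v\eta_v$. Tiles that touch are joined by
at most two edges, so this function has energy at most $C$ times that of
$x$. These two operations prove the first assertion.

A unit flow on $\G^*$ from a face $F_0$ is the same as an antisymmetric
function on the edges of $\G$ with circulation $1$ around $F_0$ and $0$
around all other faces. If its energy is finite, then its circulation around
the deep rings of each half-cylinder is zero, since these rings all have the
same length and the same circulation. It is therefore the differential of a
multi-valued function on $\G$ whose periods are the winding numbers about
$F_0$. Conversely, such a function defines a unit flow. Our two operations
are local and commute with adding constants, so they apply to multi-valued
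functions and preserve periods. Take $K$ to be the cluster in $F_0$ if there
is one, and otherwise a small disc about the tile corner in $F_0$. The
second assertion follows.
\end{proof}

\begin{proof}[Proof of the ``if'' parts of Theorem \ref{main}]
Let $\psi$ be a homeomorphism of $\hc$. The surface $(X,\psi\circ p)$, with
$\psi(\DD)$ and $\psi(\Theta)$, has the same graphs $\G$ and $\G^*$. If it
is parabolic, it has (P), and so does its subsurface $Y$. Then $\G$ is
parabolic. If it is hyperbolic, it has (H), and so does $Y$. Then $\G^*$ is
hyperbolic.
\end{proof}

\section{Rebuilding the clusters}

\subsection{A tree adapted to a function}

Place the points $1,\dots,2d$ in order on a circle, and join them in pairs
by $d$ disjoint chords. The regions and the chords are the vertices and
edges of a plane tree with $d$ edges. The ends of a chord have opposite
parity.

\begin{lemma}\label{matching}
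For any real numbers $x_1,\dots,x_{2d}$, indexed modulo $2d$, the chords can
be chosen so that the tree has valence at most three and
\[
\sum_{\text{chords }\{i,j\}}(x_i-x_j)^2\le 867\sum_{l=1}^{2d}(x_{l+1}-x_l)^2 .
\]
\end{lemma}

\begin{proof}
Put $\delta_l=|x_{l+1}-x_l|$ and $e_n=\delta_{n-2}+\delta_{n-1}+\delta_n$.
For an interval of integers $J=[i,j]$ put $t(J)=|x_j-x_i|$.

We proceed recursively, starting with $[1,2d]$. Given $J=[i,j]$ with $j-i$
odd, draw the chord $\{i,j\}$. Choose $l\in[i,j-1]$ such that
$c=(x_i+x_j)/2$ lies between $x_l$ and $x_{l+1}$. Let $m$ be the one of
$l,l+1$ that has the parity of $i$. Then $i\le m\le j-1$ and
$|x_m-c|\le\delta_l$. Continue with those of the intervals $[i+1,m]$ and
$[m+1,j-1]$ that are not empty, the \emph{children} of $J$. Each has an even
number of elements. The chords so obtained are disjoint, each index is an
end of exactly one of them, and each region is bounded by at most three.

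For the children we have
\begin{align*}
|x_m-x_{i+1}|&\le \tfrac12t(J)+\delta_l+\delta_i,\\
|x_{j-1}-x_{m+1}|&\le\tfrac12t(J)+\delta_l+\delta_m+\delta_{j-1}.
\end{align*}
As $l\in\{m-1,m\}$, each child $J'=[i',j']$ satisfies
$t(J')\le\frac12t(J)+2(e_{i'}+e_{j'})$. From $(a+b)^2\le\frac43a^2+4b^2$ we
obtain
\[
t(J')^2\le\tfrac13t(J)^2+32(e_{i'}^2+e_{j'}^2).
\]
Let $\Sigma$ be the sum of $t(J)^2$ over all the intervals. Since each has
at most two children,
\[
\Sigma\le\delta_{2d}^2+\tfrac23\Sigma+32\sum e_n^2
\le\tfrac23\Sigma+289\sum\delta_l^2. \qedhere
\]
\end{proof}

\begin{lemma}[Extension lemma]\label{extension}
Let $W$ be a cluster of a normalized sequence, with collar $A$, and let $s$
be a function on $A$. There are a branched covering $p'\colon W\to p(W)$,
equal to $p$ on $\partial W$, and a function $s'$ on $W^+$, equal to $s$
near $\partial W^+$, such that
\[
\|s'\|_{W^+}\le C\|s\|_A .
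\]
Here $W^+$ has the conformal structure given by $p'$ on $W$ and by $p$ on
$A$, and $C$ is an absolute constant. The critical points of $p'$ are
simple, and its critical values can be taken distinct and outside any given
closed nowhere dense set.
\end{lemma}

\begin{proof}
We may assume that $p(W)$ is the closed unit disc. Let $d=\deg W$. The
preimage of the real axis cuts $A$ into half-annuli $A_1,\dots,A_{2d}$, in
cyclic order. Let $x_i$ be the mean of $s$ over $A_i$. The Poincar\'e
inequality gives $\sum(x_{i+1}-x_i)^2\le C\|s\|_A^2$. Choose chords by Lemma
\ref{matching}.

Complete each $A_i$ to a copy $H_i$ of the upper or lower half of
$\{|w|\le2\}$. The sets $A_i$ and $A_{i+1}$ are glued over $[1,2]$ or
$[-2,-1]$. Extend this gluing to $[\frac12,2]$ or $[-2,-\frac12]$,
respectively. For each chord $\{i,j\}$, glue $H_i$ to $H_j$ along
$[-\frac12,\frac12]$. One of these is an upper and the other a lower
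half-disc. Since the chords are disjoint, the result is a disc, which we
identify with $W^+$ by a homeomorphism fixing $A$. Its projection $p'$ is
branched only over $\pm\frac12$, and the preimage of $[-\frac12,\frac12]$ is
the tree of Lemma \ref{matching}. Thus all local degrees are at most three,
and at most six half-discs meet at a point.

Take a uniformly Lipschitz partition of unity $(\eta_i)$ subordinate to
small fixed neighbourhoods of the $H_i$, and constant on each component over
the discs $\Delta_\pm=\{|w\mp\frac12|\le\frac18\}$. Put $t=\sum x_i\eta_i$.
Half-discs that touch are joined by at most three steps, each of the form
$i\to i\pm1$ or along a chord, and each step is used a bounded number of
times. Hence Lemma \ref{matching} and the Poincar\'e inequality give
\[
\|t\|_{W^+}^2+\int_A|s-t|^2\le C\|s\|_A^2 .
\]
Put $s'=t+\chi\,(s-t)$, where $\chi$ is a fixed smooth function of $|w|$
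which is $0$ for $|w|\le\frac43$ and $1$ for $|w|\ge\frac53$. This function
satisfies the required estimate.

Finally, $s'$ is constant on each component over $\Delta_\pm$. We may
therefore change $p'$ inside these components without changing the energy.
We do so in such a way that the critical points become simple and the
critical values are as required.
\end{proof}

\subsection{Realization by a homeomorphism}

\begin{prop}\label{realize}
Let $(\DD_k)$ be a nested sequence whose clusters are in general position.
Let $W_1,W_2,\dots$ be a locally finite family of disjoint clusters, with
finitely many of each level. Suppose that $p'\colon X\to\hc$ equals $p$
outside $\bigcup\inn W_i$, and is a branched covering of $W_i$ onto
$D_i=p(W_i)$ with simple critical points. Suppose also that all these new
critical values are distinct and lie outside $S$. Then there are
homeomorphisms $\psi$ of $\hc$ and $\varphi$ of $X$ with
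$\psi\circ p=p'\circ\varphi$.
\end{prop}

\begin{proof}
\emph{Step 1: isolating the critical values.} Let $V_i$ and $V_i'$ be the
sets of critical values of $p$ and $p'$ on $W_i$. The $V_i$ are disjoint
non-empty subsets of $S$, and $\diam D_i\to0$. So the discs $D_i$ accumulate
only on the set $S'$ of non-isolated points of $S$. It follows that
$F=S\cup\bigcup V_i'$ is compact and totally disconnected, and that the
points of $V_i\cup V_i'$ are isolated in $F$. A closed totally disconnected
set does not separate a disc. Thickening an arc through $V_i\cup V_i'$, we
find a closed Jordan domain $B_i\subset\inn D_i$ with
\[
B_i\cap F=V_i\cup V_i'\subset\inn B_i .
\]

Over the annulus $D_i\setminus\inn B_i$, both $p|_{W_i}$ and $p'|_{W_i}$ are
connected coverings with the same values on $\partial W_i$. After composing
$p'$ with a homeomorphism of $W_i$ fixing the boundary, we may assume that
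$p'=p$ on $W_i$ outside the disc $U_i=W_i\cap p^{-1}(B_i)$.

\emph{Step 2: changing one cluster.} For a set $I$ of indices, let $p_I$ be
$p'$ on $\bigcup_{j\in I}W_j$ and $p$ elsewhere. The maps $p_I$ and $p$ have
the same asymptotic values, since their distance tends to zero at infinity
in $X$. Let $i\notin I$. By general position, $p_I$ has no asymptotic value
near $B_i$, and its only critical points over $B_i$ lie in $U_i$. So it maps
every other component of $p_I^{-1}(B_i)$ homeomorphically onto $B_i$.

Apply Theorem \ref{hurwitz} to $p$ and $p'$ on $U_i$, and lift the resulting
homeomorphism of $B_i$ to the other components. We obtain homeomorphisms $h$
of $\hc$ and $\varphi$ of $X$, supported in $B_i$ and $p_I^{-1}(B_i)$, with
\[
h\circ p_I=p_{I\cup\{i\}}\circ\varphi .
\]
Now let $J$ be a finite set disjoint from $I$, and put
$B_J=\bigcup_{i\in J}B_i$. By composition we find $h_J$ and $\varphi_J$ with
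$h_J\circ p_I=p_{I\cup J}\circ\varphi_J$. They are supported in $B_J$ and
$p_I^{-1}(B_J)$, and they preserve each component of these sets.

\emph{Step 3: changing all clusters.} Each $B_i$ is compact and disjoint
from $S'$, so it meets only finitely many $B_j$. We can therefore divide the
indices into consecutive finite blocks $J_1,J_2,\dots$ such that $B_{J_m}$
and $B_{J_n}$ are disjoint when $|m-n|\ge2$. Every component of $B_{J_n}$
lies in one disc of $\DD_k$, where $k$ is the lowest level occurring in
$J_n$. So the diameters of these components tend to zero as $n\to\infty$. As
$p_I$ is locally a power map, the same holds for the components of
$p_I^{-1}(B_{J_n})$ that meet a given compact subset of $X$.

Apply Step 2 with $I=\emptyset$ to each odd block. The supports are
disjoint, and by the preceding remark the maps fit together to
homeomorphisms $\psi_1$ and $\varphi_1$. They satisfy
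$\psi_1\circ p=p_O\circ\varphi_1$, where $O$ is the union of the odd blocks.
Doing the same with $I=O$ and the even blocks gives
$\psi_2\circ p_O=p'\circ\varphi_2$. Take $\psi=\psi_2\circ\psi_1$ and
$\varphi=\varphi_2\circ\varphi_1$.
\end{proof}

\section{Stability implies the graph conditions}

Let $(X,p)$ be tame and in general position, and fix a nested sequence
$(\DD_k)$. After omitting its first terms we may assume that its clusters
are in general position. Stability and the graphs are topological
invariants, so we may also assume that the sequence is normalized. Put
$Y_k=Y(\DD_k)$. Then $Y_1\subset Y_2\subset\cdots$.

In both proofs below we apply Lemma \ref{extension} to a sequence of
disjoint clusters. Each time we choose the critical values outside $S$ and
different from those chosen before. By Proposition \ref{realize}, the new
surface $(X,p')$ then has the type of $(X,\psi\circ p)$ for some
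homeomorphism $\psi$.

\subsection{Making the surface parabolic}

\begin{prop}\label{para}
If every $\G(\DD_k)$ is parabolic, then $(X,\psi\circ p)$ is parabolic for
some $\psi$.
\end{prop}

\begin{proof}
We construct compact sets $L_1\subset L_2\subset\cdots$ exhausting $X$,
starting with any closed disc $L_1$. Given $L_k$, let $L_k^+$ be its union
with the sets $W^+$ of level $k$ that meet it. By Proposition
\ref{discrete}, there is a compactly supported function $u_k$ on $Y_k$ with
$u_k=1$ on $L_k^+\cap Y_k$ and $\|u_k\|\le1/k$. Let $L_{k+1}$ contain
$L_k^+$, the support of $u_k$, and all sets $W^+$ of level $k$ that meet
this support.

Let $\WW_k$ consist of the clusters of level $k$ on whose collars $u_k$ is
not constant. There are finitely many of them, and their sets $W^+$ lie in
$L_{k+1}\setminus L_k$. Rebuild them by Lemma \ref{extension} with $s=u_k$,
and extend $u_k$ to the other clusters of level $k$ by constants. The
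resulting function $u_k'$ on $X$ is $1$ on $L_k$ and $0$ outside $L_{k+1}$.
So it is constant on the clusters that are rebuilt at other levels.

On the final surface $(X,p')$ we therefore have $\|u_k'\|\le(1+C)/k$. Thus
this surface has (P) and is parabolic.
\end{proof}

\subsection{Making the surface hyperbolic}

Here a single function has to serve at all levels, so we must pass from one
level to the next at a small cost in energy. This is possible because, on a
parabolic surface, functions of finite energy can be approximated by
compactly supported ones. The fact is classical in Royden's theory (see
\cite{SN}), and we include the short argument.

\begin{prop}\label{hyper}
If every $\G^*(\DD_k)$ is hyperbolic, then $(X,\psi\circ p)$ is hyperbolic
for some $\psi$.
\end{prop}

\begin{proof}
We may assume that $(X,p)$ is parabolic. Choose $K$ so that $p(K)$ avoids
all discs $2D$, $D\in\DD_1$. By Proposition \ref{discrete}, each $Y_k$ has
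an angle function $\theta_k$ of finite energy.

We choose finite families $\WW_k$ of clusters of level $k$ inductively. Let
$Z_k$ be $Y_k$ with the interiors of $K$ and of the clusters in
$\WW_1,\dots,\WW_{k-1}$ deleted. At stage $k$ we have an angle function
$\sigma_k$ of finite energy on $Z_k$. We begin with $\sigma_1=\theta_1$.

Choose a compact set $L_k\subset X$ which contains $K$, $L_{k-1}$ and all
clusters chosen so far. Take it so large that the $L_k$ will exhaust $X$ and
\begin{equation}\label{tail}
\|\theta_{k+1}\|_{Y_{k+1}\setminus L_k}\le2^{-k-1}.
\end{equation}
The function $s=\sigma_k-\theta_{k+1}$ is single-valued and has finite
energy on $Z_k$. We claim that there is a compactly supported function
$\tilde s$ on $Z_k$ with
\begin{equation}\label{approx}
\tilde s=s\ \text{ on }L_k\cap Z_k,\qquad \|s-\tilde s\|_{Z_k}\le2^{-k-1}.
\end{equation}

To see this, let $s_M$ be $s$ truncated at $\pm M$. Fix a smooth compactly
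supported function $\chi_0$ on $X$ which is $1$ on $L_k$. Let $\chi$, with
$0\le\chi\le1$, be a function given by property (P) of $X$ which is $1$ on a
compact set $L\supset L_k$. For $\tilde s=\chi s_M+\chi_0(s-s_M)$ we have
\[
s-\tilde s=(1-\chi_0)(s-s_M)+(1-\chi)s_M .
\]
The energy of the first term tends to zero as $M\to\infty$. The norm of the
second is at most $\|s\|_{Z_k\setminus L}+M\|\chi\|$. Choosing first $M$,
then $L$, and then $\chi$, we obtain \eqref{approx}.

Consider the clusters of level $k$ that are not contained in a cluster
chosen earlier. Let $\WW_k$ consist of those which meet $L_k$ or the support
of $\tilde s$. The set $Z_{k+1}$ is the union of $Z_k$ and the parts of the
remaining ones that lie in $Y_{k+1}$. Put $\sigma_{k+1}=\theta_{k+1}+\tilde s$,
with $\tilde s$ extended by zero. This is an angle function on $Z_{k+1}$.
It agrees with $\sigma_k$ on $L_k\cap Z_{k+1}=L_k\cap Z_k$, and
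\eqref{tail} and \eqref{approx} give
\[
\|\sigma_{k+1}\|_{Z_{k+1}}\le\|\sigma_k\|_{Z_k}+2^{-k}.
\]
This completes the induction.

The chosen clusters are disjoint. Those of level greater than $k$ avoid
$L_k$, so the family is locally finite. On $X$ with the interiors of $K$ and
of all chosen clusters deleted, the functions $\sigma_k$ stabilize to an
angle function $\sigma$ with $\|\sigma\|\le\|\theta_1\|+1$. The collars of
the chosen clusters are disjoint and lie in this set. They do not surround
$K$, so $\sigma$ has a single-valued branch on each of them.

Apply Lemma \ref{extension} to these branches. We obtain a surface $(X,p')$
with an angle function of energy at most $(1+C^2)\|\sigma\|^2$. By Lemma
\ref{type} it is hyperbolic.
\end{proof}

\begin{proof}[Proof of the ``only if'' parts of Theorem \ref{main}]
If the type is stably hyperbolic, then some $\G(\DD_k)$ is hyperbolic by
Proposition \ref{para}. If it is stably parabolic, then some $\G^*(\DD_k)$
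is parabolic by Proposition \ref{hyper}.
\end{proof}

\section{Examples}

\subsection{Surfaces arising from trees}

Let $T$ be an infinite, locally finite tree, properly embedded in the plane.
As in \cite[Section 3.1]{Cui}, there is a surface $(X,p_T)$ with singular
values $\pm1,\infty$ such that $p_T^{-1}([-1,1])=T$. It has one logarithmic
tract over $\infty$ in each complementary component of $T$. Let
$\Gamma_\infty$ be its Speiser graph with half-plane lattices in the
unbounded faces. The vertices of the Speiser graph are the sides of the
edges of $T$. The dual $\Gamma_\infty^*$ consists of $T$ and one half-plane
lattice for each complementary component. The boundary vertices of this
lattice correspond to the corners of the component, and each is joined by an
edge to the vertex of $T$ at that corner.

We now split the multiple critical points. For each vertex $v$ of valence
$m\ge3$, choose a disc $D_v$ of radius $r_v<\frac12$ about $p_T(v)=\pm1$,
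with $r_v\to0$ as $v\to\infty$. On the component over $D_v$ containing $v$,
replace $p_T$ by a covering with the same boundary values and $m-1$ simple
critical points. Take all new critical values distinct and different from
$\pm1$. We call the result a \emph{split surface} of $T$.

\begin{corollary}\label{trees}
A split surface of $T$ has stable hyperbolic type if and only if
$\Gamma_\infty$ is hyperbolic. It has stable parabolic type if and only if
$\Gamma_\infty^*$ is parabolic.
\end{corollary}

\begin{proof}
The system $\DD_1$ formed by $\{|w\mp1|\le\frac12\}$ and $\{|w|\ge2\}$ is
admissible, and its clusters correspond to the vertices of valence at least
three. The new critical values accumulate only at $\pm1$. So the surface is
tame and in general position, and $\G(\DD_1)=\Gamma_\infty$.

Continue $\DD_1$ to a nested sequence, using concentric round discs about
$\pm1$ and $\infty$, and small discs about the finitely many critical values
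left outside. Apart from changes in finitely many clusters, $Y_k$ arises
from $Y_1$ by attaching to each boundary curve a covering of one of two
fixed round annuli. Functions extend to these annuli by radial reflection,
and their energy grows by a factor depending only on $k$. The finitely many
exceptional clusters affect neither (P) nor (H). So each of these properties
holds for $Y_k$ exactly when it holds for $Y_1$. Now apply Proposition
\ref{discrete} and Theorem \ref{main}.
\end{proof}

Cui shows that $\Gamma_\infty^*$ is parabolic for the trees satisfying his
topological uniformness condition \cite[Section 3]{Cui}. Hence all their
split surfaces belong to entire functions of stable type. We now turn to
unbounded valence.

\subsection{Growing clusters}

Let $d_0\ge4$ and $d_{n+1}\ge4d_n$ be integers. Let $T$ be a bi-infinite
path $(v_n)_{n\in\Z}$ with $d_{|n|}$ leaves attached on each side at $v_n$.

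\begin{theorem}\label{comb}
A split surface of $T$ has stable parabolic type if
\begin{equation}\label{series}
\sum_{n=0}^\infty\frac1{\log d_n}=\infty .
\end{equation}
Otherwise its type is not stable.
\end{theorem}

\begin{proof}
The graph $\Gamma_\infty$ consists of two half-plane lattices and one edge
across each edge of $T$. An edge across a leaf doubles a boundary edge of a
lattice. By symmetry, an edge across the path joins boundary vertices with
the same coordinate in the two lattices. So $\Gamma_\infty$ is a subgraph of
$\Z^2$ with some edges doubled, and it is parabolic. By Corollary
\ref{trees}, it remains to show that $\Gamma_\infty^*$ is parabolic exactly
when \eqref{series} holds.

In each lattice of $\Gamma_\infty^*$, the corners at $v_n$ and at its leaves
form an interval $I_n$ of $2d_{|n|}+1$ boundary vertices. Every second
vertex of $I_n$, including both ends, is joined to $v_n$. Centre $I_0$ at
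$0$, and for $n\ge0$ let $x_n$ be the half-integer between $I_n$ and
$I_{n+1}$. Then $d_n<x_n\le4d_n$ and
$x_{n+1}-x_n=2d_{n+1}+1\ge2x_n$.

Suppose that the series converges. For odd $r\le d_n$, consider the
rectangular arch of height $r-1$ in the upper lattice with feet at
$x_n\pm(r-\frac12)$. With the two edges at its feet, it is a path of length
less than $4r$ from $v_n$ to $v_{n+1}$. These paths are edge-disjoint for
all $n$ and $r$. Send a unit flow from $v_n$ to $v_{n+1}$ along them, in
amounts proportional to $1/r$. Its energy is at most $8/\log d_n$. The sum
of these flows is a unit flow of finite energy from $v_0$ to infinity. So
$\Gamma_\infty^*$ is hyperbolic.

Suppose that the series diverges. On both lattices let $u_n(x,y)$ be
\[
\frac12+\frac{x_n-\max(|x|,y)}{1+\min(y,x_n/2)},
\]
truncated to $[0,1]$. On $T$ put $u_n=1$ at the vertices $v_j$, $|j|\le n$,
and at their leaves, and $u_n=0$ elsewhere. These values agree across the
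edges joining $T$ to the lattices. At height $y\le x_n/2$ the function $u_n$
changes on $O(1+y)$ edges, by $O(1/(1+y))$ on each. Above this height it
changes on $O(x_n^2)$ edges, by $O(1/x_n)$ on each. It also changes on two
edges of $T$. So its energy is $O(\log d_n)$.

The lattice edges on which $u_n$ changes satisfy
$|\max(|x|,y)-x_n|\le x_n/4+3/2$. As $x_{n+1}\ge3x_n$, different $u_n$
change on disjoint sets of edges. Hence the convex combination of
$u_0,\dots,u_N$ with weights proportional to $1/\log d_n$ has energy
\[
O\Bigl(\Bigl(\sum_{n\le N}\frac1{\log d_n}\Bigr)^{-1}\Bigr)\longrightarrow0 .
\]
It has finite support and equals $1$ at $v_0$. So $\Gamma_\infty^*$ is
parabolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{entire}]
For $d_n=4^{n+1}$ the split surface has stable parabolic type. Its
projection omits $\infty$, so it is the surface of an entire function $f$.
The cluster at $v_n$ contains $2d_{|n|}+1$ critical points, and their mutual
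distances are at most $\diam D_{v_n}\to0$. This proves (a).

For $d_n=4^{(n+1)^2}$ the type is not stable, so $(X,\psi\circ p)$ is
parabolic for some $\psi$. After composing with a M\"obius transformation we
may assume that $\psi(\infty)=\infty$. The corresponding entire function $g$
proves (b).
\end{proof}

\end{document}
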